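\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newcommand{\SSS}{\mathsf{S}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\sgn}{\mathrm{sgn}}
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Common zeros of several irreducible characters]
{Common zeros of several irreducible characters of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hung, Moret\'o and Morotti determined when two irreducible characters
of the symmetric group $\SSS_n$ have a common zero. We treat any
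number $k$ of characters. For all $n$, we prove that $k$ irreducible
characters of level at least $2k-2$ have a common zero, apart from one
explicit family. For $n\geq 18$, we list all triples of irreducible
characters without a common zero. Finally, we show that for each $k$ a
finite list of exceptions settles the problem for large $n$, but that
no algorithm produces this list from $k$: the common-zero problem for
large symmetric groups is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Burnside, an irreducible character of a finite group
has a zero precisely when it is non-linear. For the symmetric groups,
a good deal is known about the number of zeros in the character table,
see for instance \cite{Miller,PS}. Less is known about how the zero
sets of different characters meet.

Hung, Moret\'o and Morotti \cite[Theorem A]{HMM} settled the case of
two characters. They proved that, for $n\geq 8$, two non-linear
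irreducible characters of $\SSS_n$ have a common zero unless they are
$\chi^{(n-2,2)}$ and $\chi^{(n-2,1^2)}$, each up to multiplication by
the sign character. Later, Lewis, Morotti, Pacifici, Sanus and
Tong-Viet \cite{LMPST} studied sets of conjugacy classes that contain
a zero of every non-linear irreducible character, and Velmurugan
\cite{Vel} found all such pairs of classes in $\SSS_n$. Lee \cite{Lee}
exhibited sets of classes of $\SSS_n$ on which no irreducible
character vanishes identically. As far as we know, no criterion has
been given for three or more characters to share a zero.

In this paper we ask, for arbitrary $k$: \emph{when do $k$ irreducible
characters of $\SSS_n$ have a common zero}? To state our answers we
need a labeling that is independent of $n$. For $\chi\in\Irr(\SSS_n)$,
let $\la$ be the lexicographically larger of the partitions labeling
$\chi$ and $\sgn\cdot\chi$. We call $(\la_2,\la_3,\dots)$ the
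\emph{tail} of $\chi$, and its size $n-\la_1$ the \emph{level} of
$\chi$. The tail determines $\chi$ up to multiplication by $\sgn$, and
so it determines the zeros of $\chi$.

The exceptional pair of \cite{HMM} has tails $(1^2)$ and $(2)$. Our
first result shows that it is the first member of an infinite sequence
of extremal examples.

\begin{thml}\label{main:A}
Let $k\geq 2$, and let $\chi_1,\dots,\chi_k\in\Irr(\SSS_n)$ all have
level at least $2k-2$. Then $\chi_1,\dots,\chi_k$ have a common zero
if and only if the set of their tails is different from
\[
\{(2^j,1^{2k-2-2j})\mid 0\leq j\leq k-1\}.
\]
\end{thml}

\begin{rem}
There is no restriction on $n$. In particular, any $k$ irreducible
characters of level at least $2k-1$ have a common zero. The
exceptional set occurs for every $n\geq 4k-3$, so this bound is best
possible for every $k$.
\end{rem}

For three characters we remove the hypothesis on the levels.

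\begin{thml}\label{main:B}
Let $n\geq 18$. Three non-linear irreducible characters of $\SSS_n$
have no common zero if and only if the set of their tails contains
$\{(2),(1^2)\}$ or is one of the following twelve sets:
\[
\begin{array}{lll}
\{(1),(2),(2^2)\}, & \{(1),(2,1),(3)\}, & \{(1),(2,1),(1^3)\},\\[2pt]
\{(1),(2,1^2),(4)\}, & \{(1^2),(2,1),(3)\}, & \{(1^2),(2,1^2),(3,1)\},\\[2pt]
\{(1^3),(2),(2,1)\}, & \{(1^3),(2),(2^2)\}, & \{(1^3),(2,1),(3)\},\\[2pt]
\{(1^3),(2,1),(2^2)\}, & \{(1^4),(2),(4)\}, & \{(1^4),(2,1^2),(2^2)\}.
\end{array}
\]
The statement is false for $n=17$.
\end{thml}

We do not list the additional exceptions that occur for $n\leq 17$.

One would like to have such a classification for every $k$. For a
partition $\mu$ and $n\geq|\mu|+\mu_1$, write
$\mu[n]:=(n-|\mu|,\mu_1,\mu_2,\dots)$. We say that a finite set $S$ of
partitions is \emph{obstructed} if there is no $n$ for which the
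characters $\chi^{\mu[n]}$, $\mu\in S$, are defined and have a common
zero. Let $\EC_k$ be the collection of minimal obstructed sets with at
most $k$ elements. Thus $\EC_3$ consists of $\{\emptyset\}$, which
accounts for the linear characters, and the thirteen sets in
Theorem~\ref{main:B}.

\begin{thml}\label{main:C}
For every $k\geq1$, the collection $\EC_k$ is finite, and there is an
integer $n_0(k)$ with the following property. If $n\geq n_0(k)$, then
$k$ irreducible characters of $\SSS_n$ have a common zero if and only
if the set of their tails contains no member of $\EC_k$.
\end{thml}

So a classification exists for each $k$. Our last result shows that it
cannot be made effective in $k$.

\begin{thml}\label{main:D}
There is no algorithm that decides whether a given finite set of
partitions is obstructed, even if all the partitions are hooks.
Moreover, neither $|\EC_k|$ nor any valid choice of $n_0(k)$ is
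bounded above by a computable function of $k$.
\end{thml}

The idea of looking for common zeros among permutations with one very
long cycle, by means of the Murnaghan--Nakayama rule, comes from the
proof of \cite[Theorem A]{HMM}. We combine it with the classical
character polynomials, the smallest of which were used in a similar
spirit in \cite{Vel}. Theorem~\ref{main:D} rests on the negative
solution of Hilbert's tenth problem. None of the proofs requires a
computer.

Section~\ref{sec:poly} collects what we need about character
polynomials. Theorems~\ref{main:A} and~\ref{main:B} are proved in
Sections~\ref{sec:level} and~\ref{sec:three}. We obtain
Theorem~\ref{main:C} in Section~\ref{sec:finite} and
Theorem~\ref{main:D} in Section~\ref{sec:dioph}.

\section{Character polynomials}\label{sec:poly}

We follow \cite{Mac} for symmetric functions, so $s_\mu$ is a Schur
function, $p_i$ is a power sum, and $\mu'$ is the conjugate of $\mu$.
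A \emph{column} is a partition $(1^r)$. For a partition $\nu$, let
$a_i=a_i(\nu)$ be the number of its parts equal to $i$. Define
integers $q_\mu(\nu)$, for all partitions $\mu$ and $\nu$, by
\begin{equation}\label{eq:gen}
\sum_\mu q_\mu(\nu)s_\mu=
\exp\Big(-\sum_{i\geq1}\frac{p_i}{i}\Big)\prod_{i\geq1}(1+p_i)^{a_i}.
\end{equation}
Then $q_\mu$ is a polynomial in $a_1,a_2,\dots$, called the
\emph{character polynomial} of $\mu$, and it is classical that
\begin{equation}\label{eq:char}
\chi^{\mu[n]}(\nu)=q_\mu(\nu)\quad\text{if } |\nu|=n\geq|\mu|+\mu_1,
\end{equation}
see \cite[I.7, Examples 13 and 14]{Mac} or \cite{GG}. We will also
evaluate $q_\mu$ at partitions $\nu$ that are too small for
\eqref{eq:char}. We say that $\mu$ \emph{vanishes at} $\nu$ if
$q_\mu(\nu)=0$, and that $\nu$ is a \emph{zero} of a set $S$ if every
member of $S$ vanishes at $\nu$.

The substitutions $p_i\mapsto X^i$ and $p_i\mapsto -X^i$ in
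\eqref{eq:gen} give
\begin{align}
\sum_{r\geq0}q_{(r)}X^r&=(1-X)\prod_i(1+X^i)^{a_i},\label{eq:row}\\
\sum_{r\geq0}(-1)^rq_{(1^r)}X^r&=(1-X)^{-1}\prod_i(1-X^i)^{a_i}.\label{eq:col}
\end{align}

Let $\nu\cup(b)$ denote $\nu$ with one more part equal to $b$.

\begin{lem}\label{lem:add}
We have
\[
q_\mu(\nu\cup(b))=q_\mu(\nu)+\sum_R(-1)^{l(R)}q_{\mu\setminus R}(\nu),
\]
where $R$ runs over the rim hooks of $\mu$ of length $b$ and $l(R)$ is
the leg length. In particular, $q_\mu$ does not depend on $a_b$ if $b$
is not a hook length of $\mu$.
\end{lem}

\begin{proof}
Multiply \eqref{eq:gen} by $1+p_b$ and use the Murnaghan--Nakayama
rule.
\end{proof}

Hence a zero of a finite set $S$ remains a zero when a large part is
added. By \eqref{eq:char}, it follows that \emph{$S$ is obstructed if
and only if it has no zero}.

The next lemma is a form of the usual straightening rule. For
$j\geq1$, let $\mu^{(j)}$ be the partition with column lengths
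\[
\mu'_1+1,\ \dots,\ \mu'_{j-1}+1,\ \mu'_{j+1},\ \mu'_{j+2},\ \dots.
\]
Its size $m_j:=|\mu|-\mu'_j+j-1$ is strictly increasing in $j$. We put
$M(\mu):=\{m_j\mid j\geq1\}$.

\begin{lem}\label{lem:straight}
If $|\nu|\notin M(\mu)$, then $q_\mu(\nu)=0$. If $|\nu|=m_j$, then
\[q_\mu(\nu)=(-1)^{\mu'_j}\chi^{\mu^{(j)}}(\nu).\]
\end{lem}

\begin{proof}
Take $n\geq|\mu|+\mu_1$ with $n-|\nu|>|\mu|$. By Lemma~\ref{lem:add},
$q_\mu(\nu)$ is the value of $\chi^{\mu[n]}$ at $\nu\cup(n-|\nu|)$. A
hook of $\mu[n]$ of length $n-|\nu|$ must have its corner in the first
row. The hook at $(1,j)$ has length $n-m_j$ and leg length $\mu'_j$,
and removing the corresponding rim hook leaves $\mu^{(j)}$. (If
$m_j=|\nu|$, then $j\leq|\nu|+1\leq n-|\mu|$, so the node $(1,j)$
exists.) Now apply the Murnaghan--Nakayama rule.
\end{proof}

To return from polynomials to characters of a given $\SSS_n$, we use
the following.

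\begin{lem}\label{lem:reduced}
For every $\chi\in\Irr(\SSS_n)$ there is a partition $\mu$ with
$\chi^{\mu[n]}\in\{\chi,\sgn\cdot\chi\}$ such that all hook lengths of
$\mu$ are at most $n/2$, and $|\mu|<n/2$ if $\mu$ is a column.
\end{lem}

\begin{proof}
We may assume that $\chi=\chi^\la$ is non-linear. After conjugating
$\la$ if necessary, its hook lengths at $(2,1)$ and $(1,2)$ satisfy
$h_{21}\leq h_{12}$. These two hooks avoid the node $(1,1)$ and can
only meet in $(2,2)$. So $h_{21}+h_{12}\leq n$, with strict inequality
if $\la$ is a hook. Take $\mu=(\la_2,\la_3,\dots)$.
\end{proof}

We fix such a $\mu$ for each $\chi$ and call it the \emph{reduced
label} of $\chi$. Its size is at least the level of $\chi$. Whenever
$n>2|\mu|$, the tail of $\chi^{\mu[n]}$ is $\mu$, so a reduced label
of size less than $n/2$ is the tail. Lemma~\ref{lem:add} and
\eqref{eq:char} now give the following at once.

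\begin{lem}\label{lem:transfer}
Let $S$ be the set of reduced labels of
$\chi_1,\dots,\chi_k\in\Irr(\SSS_n)$, and let $\nu$ be a zero of $S$.
Suppose that $|\nu|<n/2$, or that $n-|\nu|>|\mu|$ for all $\mu\in S$.
Then $\chi_1,\dots,\chi_k$ vanish on the permutations of cycle type
$\nu\cup(n-|\nu|)$.\qed
\end{lem}

\section{Characters of large level}\label{sec:level}

Here we prove Theorem~\ref{main:A}, beginning with partitions $\nu$
that have at most one part. For $m\geq1$, we say that $\mu$
\emph{covers} $m$ if $q_\mu((m))\neq0$.

\begin{lem}\label{lem:cover}
Let $\mu$ be a non-empty partition and let $m\geq1$.
\begin{enumerate}[\rm(i)]
\item If $\mu=(1^r)$, then $\mu$ covers $m$ if and only if $m>r$.
\item If $\mu$ is not a column, then $\mu$ vanishes at $\emptyset$. It
covers $m$ if and only if $\mu=(c,2^u,1^t)$ for some $c\geq2$ and
$u,t\geq0$, and
\[m\in\{c+u-1,\ c+u+t\}.\]
The sum of these two numbers is $|\mu|+\mu_1-1$.
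\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:col}. In (ii) we have $m_1>0$, so
$q_\mu(\emptyset)=0$. By Lemma~\ref{lem:straight}, $\mu$ covers $m$ if
and only if $m=m_j$ for some $j$ such that $\mu^{(j)}$ is a hook. The
second column of $\mu^{(j)}$ has length $\mu'_3$ if $j\leq2$, and
length $\mu'_2+1\geq2$ if $j\geq3$. So the condition is that
$\mu'_3\leq1$ and $m\in\{m_1,m_2\}$, as claimed.
\end{proof}

The exceptional sets come from a congruence. Its case $\ell=2$ is the
one quoted in \cite{HMM} from \cite[p.~93]{James}.

\begin{lem}\label{lem:odd}
If $\ell$ is even, then
$\sum_{j=0}^{\ell/2}q_{(2^j,1^{\ell-2j})}(\nu)$ is odd for every
$\nu$.
\end{lem}

\begin{proof}
The substitution $p_i\mapsto-2X^i$ sends $s_\mu$ to
$(-1)^{|\mu|}s_{\mu'}(X,X)$. This is zero if $\mu_1>2$, and it is
$(\ell-2j+1)X^\ell$ if $\mu=(2^j,1^{\ell-2j})$. By \eqref{eq:gen}, the
sum $\sum_j(\ell-2j+1)q_{(2^j,1^{\ell-2j})}(\nu)$ is therefore the
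coefficient of $X^\ell$ in
\[(1-X)^{-2}\prod_i(1-2X^i)^{a_i}.\]
This coefficient is congruent to $\ell+1$ modulo $2$. Since $\ell+1$
and all the numbers $\ell-2j+1$ are odd, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Put $\ell=2k-2$. The displayed set is obstructed by
Lemma~\ref{lem:odd}. Conversely, suppose that $\chi_1,\dots,\chi_k$
have no common zero, and let $S$ be the set of their reduced labels.
Every member of $S$ has size at least $\ell$, and by
Lemma~\ref{lem:transfer}, $S$ has no zero of size less than $n/2$.

As $\emptyset$ is not a zero, $S$ contains a column $(1^r)$, and
$\ell\leq r<n/2$. So each of $1,\dots,\ell$ is covered by a member of
$S$, which cannot be a column. There are at most $k-1$ non-columns in
$S$, and each covers at most two numbers. Hence there are exactly
$k-1$ of them, and they divide $\{1,\dots,\ell\}$ into pairs. Summing
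over these non-columns $\mu$, we obtain
\[
\frac{\ell(\ell+1)}{2}=\sum_\mu(|\mu|+\mu_1-1)\geq(k-1)(\ell+1)
=\frac{\ell(\ell+1)}{2}.
\]
Thus each of them has $|\mu|=\ell$ and $\mu_1=2$, so they are the
partitions $(2^j,1^{\ell-2j})$ with $1\leq j\leq k-1$. If $r>\ell$,
then $(\ell+1)$ is a zero of $S$ of size less than $n/2$, a
contradiction. So $r=\ell$ and $S$ is the displayed set. Since
$\ell<n/2$, it is also the set of tails.
\end{proof}

\section{Three characters}\label{sec:three}

In this section we prove Theorem~\ref{main:B}. We call the pair and
the twelve triples in its statement the \emph{listed sets}. We write
$x,y,z,w$ for $a_1,a_2,a_3,a_4$, and $q_{211}$ for $q_{(2,1^2)}$, and
so on. Expanding \eqref{eq:gen} gives the familiar formulas
\begin{align*}
q_1&=x-1,\qquad q_2=\tfrac12x(x-3)+y,\qquad q_{11}=\tbinom{x-1}{2}-y,\\
q_3&=\tfrac16x(x-1)(x-5)+(x-1)y+z,\\
q_{21}&=\tfrac13x(x-2)(x-4)-z,\\
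q_{111}&=\tbinom{x-1}{3}-(x-1)y+z,\\
q_{31}&=\tfrac18x(x-1)(x-3)(x-6)+\tbinom{x-1}{2}y-\tbinom y2-w,\\
q_{22}&=\tfrac1{12}x(x-1)(x-4)(x-5)+y(y-2)-(x-1)z,\\
q_{211}&=\tfrac18x(x-2)(x-3)(x-5)-\tfrac12x(x-3)y-\tbinom y2+w.
\end{align*}
Since $x,y\geq0$, we have
\begin{equation}\label{eq:q2}
q_2=0\iff(x,y)\in\{(0,0),(1,1),(2,1),(3,0)\}.
\end{equation}

\begin{lem}\label{lem:listed}
Every listed set is obstructed.
\end{lem}

\begin{proof}
Lemma~\ref{lem:odd} deals with $\{(2),(1^2)\}$ and
$\{(1^4),(2,1^2),(2^2)\}$. Modulo $2$, the series \eqref{eq:row} is
$1+X^2$ times the series \eqref{eq:col}. Hence
$q_4\equiv q_{1111}+q_{11}\equiv q_{1111}+q_2+1\pmod 2$, which deals
with $\{(1^4),(2),(4)\}$.

Suppose that $q_1=0$, so $x=1$. If $q_2=0$, then $y=1$ and
$q_{22}=-1$. If $q_{21}=0$, then $z=1$ and $q_3=q_{111}=1$. Also,
\eqref{eq:row} gives $q_4=\binom y2-y+w$, so that
$q_4+q_{211}=2w-1\neq0$.

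Suppose that $q_{11}=0$. Substituting $y=\binom{x-1}{2}$, we find
\[q_3+q_{21}=-(q_{31}+q_{211})=x^3-5x^2+6x-1,\]
which is always odd.

Finally, suppose that $q_{111}=0$. If $q_2=0$, then $(x,y,z)$ is one
of $(0,0,1)$, $(1,1,0)$, $(2,1,1)$, $(3,0,0)$, and both $q_{21}$ and
$q_{22}$ are $\pm1$ at each of these points. If $q_{21}=0$, then
eliminating $z$ gives
\[2(x-1)y=(x-2)(x^2-4x+1),\]
so $x-1$ divides $2$. As $x=3$ would give $z=-1$, the triple $(x,y,z)$
is $(0,1,0)$ or $(2,0,0)$. Both $q_3$ and $q_{22}$ are $\pm1$ at these
two points.
\end{proof}

For the converse we need some information on a few families of
partitions. For $t\geq0$, the definition of $M(\mu)$ gives
\begin{equation}\label{eq:M}
\begin{aligned}
M((c,1^t))&=\{c-1\}\cup\big([c+t,\infty)\setminus\{2c+t-1\}\big)&&(c\geq2),\\
M((2^c,1^t))&=\{c,\ c+t+1\}\cup[2c+t+2,\infty)&&(c\geq1),\\
M((3^2,1^t))&=\{4,\ t+5,\ t+6\}\cup[t+9,\infty),
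\end{aligned}
\end{equation}
where the intervals consist of integers. For $s\geq2$, put
$\kappa_s:=(2,1^{s-2})$. By Lemma~\ref{lem:cover}, these are the only
non-empty partitions that cover $1$, and $\kappa_s$ covers just $1$
and~$s$.

\begin{lem}\label{lem:values}
Let $\mu$ be a non-empty partition.
\begin{enumerate}[\rm(i)]
\item $\mu$ vanishes at $(2,1)$ unless it is one of
\[(1^2),\ (2,1),\ (2^2),\ (4,1^t),\ (2^3,1^t)\qquad(t\geq0).\]
\item $\mu$ vanishes at $(3,1)$ unless it is one of
\begin{gather*}
(2),\ (3),\ (1^3),\ (2,1^2),\ (2^2,1),\ (2^3),\\
(5,1^t),\ (3^2,1^t),\ (2^4,1^t)\qquad(t\geq0).
\end{gather*}
\item Let $b\geq3$. Then $\mu$ vanishes at $(b,1)$ in each of the
following cases: $\mu=(1^r)$ and $b\neq r$; $\mu=\kappa_s$ and either
$b\leq s-2$ or $b=s$; $\mu=(3,1^t)$ and $b\neq t+3$; $\mu=(2^2,1^t)$
and $b\neq t+2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\mu^{(1)}=\alpha$ if and only if $\mu$ is obtained from
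$\alpha$ by attaching a new first column. For $j\geq2$, we have
$\mu^{(j)}=\alpha$ if and only if
\[
\mu'=(\alpha'_1-1,\dots,\alpha'_{j-1}-1,c,\alpha'_j,\alpha'_{j+1},\dots)
\quad\text{with }\alpha'_j\leq c<\alpha'_{j-1}.
\]
Now $\chi^\alpha((2,1))\neq0$ only for $\alpha=(3),(1^3)$, and
$\chi^\alpha((3,1))\neq0$ only for $\alpha=(4),(2^2),(1^4)$. So (i)
and (ii) follow from Lemma~\ref{lem:straight}.

The first case of (iii) follows from \eqref{eq:col}. In the second,
$b+1\notin M(\mu)$. In the last two, either $b+1\notin M(\mu)$, or $b$
is not a hook length of $\mu$ and so $q_\mu((b,1))=q_\mu((1))=0$.
\end{proof}

We call a zero $\nu$ of $S$ \emph{short} if $|\nu|\leq8$, or if
$|\nu|\leq10$ and all members of $S$ have size at most $7$.

\begin{pro}\label{pro:three}
Let $S$ be a set of at most three non-empty partitions that contains
no listed set. Then $S$ has a short zero.
\end{pro}

\begin{proof}
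By adjoining large partitions, we may assume that $|S|=3$. Suppose
that $S$ has no short zero. We use Lemmas~\ref{lem:add},
\ref{lem:straight} and~\ref{lem:cover}, the sets \eqref{eq:M} and the
explicit polynomials above without further mention.

Since $\emptyset$ is not a zero, $S$ contains a column $(1^r)$, and we
take $r$ minimal. Each of $1,\dots,\min(r,5)$ is then covered by one
of the at most two non-columns in $S$. Hence $r\leq4$, and $S$
contains some $\kappa_s$, where again we take $s$ minimal. Write
\[S=\{(1^r),\kappa_s,\mu\}.\]
Note that $(r,s)\neq(2,2)$. We find a short zero in each of the
remaining cases.

\medskip

{\bf Case 1:} $r\in\{1,3\}$ and $s=2$. Both $(1^r)$ and $\kappa_s$
vanish at $(2,1)$, and so at $(b,2,1)$ for all $b\geq4$. Thus $\mu$
appears in Lemma~\ref{lem:values}(i). The listed sets rule out
$\mu=(1^2)$ and $\mu=(2^2)$. If $\mu=(2,1)$, then they force $r=1$,
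and $(3,2,1)$ is a zero. If $\mu=(2^3,1^t)$, then $M(\mu)$ omits $7$
or $8$, so $(4,2,1)$ or $(5,2,1)$ is a zero. If $\mu=(4,1^t)$, then
$(4,2,1)$ is a zero for $t\geq4$, and $(t+4,2,1)$ is a short zero for
$t\leq3$.

\medskip

{\bf Case 2:} $r=1$ and $s=3$. Both $(1)$ and $\kappa_3$ vanish
whenever $x=z=1$. Thus $\mu$ appears in Lemma~\ref{lem:values}(ii),
and it is not $(3)$ or $(1^3)$. If $\mu$ is $(2)$, $(2,1^2)$,
$(2^2,1)$, $(2^3)$, or $(5,1^t)$ with $t\geq2$, then $(3,2,1)$ is a
zero. If $\mu=(5,1^t)$ with $t\leq1$, then $(t+5,3,1)$ is a short
zero. If $\mu$ is $(3^2,1^t)$ or $(2^4,1^t)$, then $M(\mu)$ omits $6$
or $8$, so $(3,2,1)$ or $(4,3,1)$ is a zero.

\medskip

{\bf Case 3:} $r=1$ and $s\geq4$. Both $(1)$ and $\kappa_s$ vanish at
$(2,1)$, so $\mu$ appears in Lemma~\ref{lem:values}(i). If $s\geq5$,
they also vanish at $(3,1)$, and comparing the two lists gives
$\mu=(2^3)$. This vanishes at both $(4,1)$ and $(5,1)$, and $\kappa_s$
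vanishes at one of them.

Now let $s=4$, so that $(1)$ and $\kappa_s$ vanish at $(4,1)$ and
$(3,2,1)$. By the choice of $s$ we have $\mu\neq(2,1)$, and the listed
sets rule out $\mu=(4)$. If $\mu=(2^3,1^t)$, then $M(\mu)$ omits $5$
or $6$, so one of these two partitions is a zero. The other
possibilities are $(1^2)$, $(2^2)$ and $(4,1^t)$ with $t\geq1$, and
they all vanish at $(4,1)$. (For $\mu=(4,1)$, note that $4$ is not a
hook length of $\mu$ and that $q_\mu((1))=0$.)

\medskip

{\bf Case 4:} $r=2$ and $s\geq3$. Here $\mu$ covers $2$ and
$\mu\neq(2)$, so $\mu$ is $(3,1^t)$ or $(2^2,1^t)$. By
Lemma~\ref{lem:values}(iii), both $(1^2)$ and $\mu$ vanish at $(b,1)$
for all $b\geq3$ with at most one exception. If $s\geq5$, then
$\kappa_s$ vanishes at $(b,1)$ for at least two values
$b\in\{3,4,5\}$, and one of them gives a zero. If $s\in\{3,4\}$, then
$(s,1)$ is a zero unless $\mu=(3,1^{s-3})$ or $\mu=(2^2,1^{s-2})$. In
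the first case $S$ is listed, and in the second $(s+1,2)$ is a zero.

\medskip

{\bf Case 5:} $r=3$ and $s\geq3$. If $s\geq4$, then $\mu$ covers $2$
and $3$, so it is $(3)$ or $(2^2)$. By Lemma~\ref{lem:values}(iii),
$(4,1)$ or $(5,1)$ is a zero.

Let $s=3$. Then $\mu$ covers $2$, so it is $(3,1^t)$ or $(2^2,1^t)$,
with $t\geq1$ because $S$ is not listed. Both $(1^3)$ and $\kappa_3$
vanish at $(2)$, and so at $(b,2)$ for all $b\geq4$. As $M(\mu)$ omits
one of $6,7,8$, one of $(4,2)$, $(5,2)$, $(6,2)$ is a zero.

\medskip

{\bf Case 6:} $r=4$. Now $\kappa_s$ and $\mu$ together cover
$1,2,3,4$. Hence $s=2$ and $\mu\in\{(4),(3,2),(2^3)\}$, or $s=3$ and
$\mu\in\{(3,1),(2^2,1)\}$, or $s=4$ and $\mu\in\{(3),(2^2)\}$. The
first and last of these seven possibilities are listed. The other five
have the following zeros:
\[
\begin{array}{c|ccccc}
s&2&2&3&3&4\\
\mu&(3,2)&(2^3)&(3,1)&(2^2,1)&(3)\\ \hline
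\nu&(2,1)&(3,2,1)&(3,1)&(3,2,1)&(2,1)
\end{array}
\]
This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
If the set of tails contains a listed set, then there is no common
zero by Lemma~\ref{lem:listed}. Otherwise the set of reduced labels
contains no listed set either, since a reduced label of size at most
$4$ is a tail. It therefore has a short zero by
Proposition~\ref{pro:three}. As $n\geq18$, Lemma~\ref{lem:transfer}
gives a common zero.

For $n=17$, consider the tails $(2)$, $(1^3)$ and $\mu=(4,1^3)$, and
suppose that $\nu\vdash17$ is a zero. Let $\nu_0$ consist of the parts
of $\nu$ that are at most $3$. As in the proof of
Lemma~\ref{lem:listed}, $\nu_0$ is one of $(3)$, $(2,1)$, $(1^3)$,
$(3,2,1^2)$. The only hook length of $\mu$ larger than $3$ is $7$, so
$q_\mu(\nu)=q_\mu(\nu_0)-a_7(\nu)$ by Lemma~\ref{lem:add}. By
Lemma~\ref{lem:straight}, $q_\mu(\nu_0)=1$ if $|\nu_0|=3$, while
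\[q_\mu((3,2,1^2))=-\chi^{(3,1^4)}((3,2,1^2))=-1.\]
Hence $|\nu_0|=3$ and $a_7(\nu)=1$. The remaining parts of $\nu$ are
at least $4$, are different from $7$, and have sum $7$. This is
impossible.
\end{proof}

\section{Finiteness of the exceptions}\label{sec:finite}

Theorem~\ref{main:C} holds because one additional cycle is enough to
make a bounded number of characters of large level vanish.

\begin{lem}\label{lem:block}
Let $\mu$ and $\nu$ be partitions, where $\nu$ has $d$ parts. There
are at most $d+2$ positive integers $b$ such that $|\nu|+b<|\mu|$ and
$q_\mu(\nu\cup(b))\neq0$.
\end{lem}

\begin{proof}
For such a $b$, Lemma~\ref{lem:straight} gives an index $j$ with
$|\nu|+b=m_j$ and $\chi^{\mu^{(j)}}(\nu\cup(b))\neq0$. From
$m_j<|\mu|$ we get $\mu'_j\geq j$, so $\mu^{(j)}$ has at least $j-1$
diagonal nodes. By the Murnaghan--Nakayama rule, $\mu^{(j)}$ is a
union of $d+1$ successively removed rim hooks, each containing at most
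one diagonal node. So $j\leq d+2$, and $j$ determines~$b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
We define integers $0=L_0<L_1<\dots<L_{k+1}$. There are only finitely
many sets of partitions of size at most $L_i$. So we can choose
$c_i\geq0$ such that each of them is obstructed or has a zero of size
at most $c_i$. Put
\[L_{i+1}:=L_i+c_i+k(c_i+2)+1.\]

Let $S$ be any set of at most $k$ partitions. We claim that $S$ has an
obstructed subset whose members have size at most $L_k$, or else has a
zero of size at most $L_{k+1}$.

Choose $i\in\{0,\dots,k\}$ such that no member of $S$ has size in
$(L_i,L_{i+1}]$, and let $T=\{\mu\in S\mid|\mu|\leq L_i\}$. We may
assume that $T$ is not obstructed, so it has a zero $\nu$ with
$|\nu|\leq c_i$. Consider the partitions $\nu\cup(b)$ with
\[L_i<b\leq L_i+k(c_i+2)+1.\]
They have size at most $L_{i+1}$, and they are zeros of $T$ by
Lemma~\ref{lem:add}. By Lemma~\ref{lem:block}, each member of
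$S\setminus T$ vanishes at all but at most $c_i+2$ of them. So one of
them is a zero of $S$, proving the claim.

By the claim, all partitions occurring in members of $\EC_k$ have size
at most $L_k$, and so $\EC_k$ is finite. Now let
$n\geq n_0(k):=2L_{k+1}+1$, and let $S$ be the set of reduced labels
of $k$ irreducible characters of $\SSS_n$ without a common zero. By
the claim and Lemma~\ref{lem:transfer}, $S$ contains a member of
$\EC_k$. Its elements have size less than $n/2$, so they are tails.
The converse holds by the definition of $\EC_k$.
\end{proof}

\section{Relation with Diophantine equations}\label{sec:dioph}

To prove Theorem~\ref{main:D}, we express arbitrary Diophantine
equations by the vanishing of character polynomials of hooks. For
$0\leq d<N$, put
\[H(N,d):=(-1)^{N-d-1}q_{(d+1,1^{N-d-1})}.\]
We also put
\[C_N:=\sum_{\substack{i<j\\ i+j=N}}a_ia_j+\binom{a_{N/2}}{2},\]
where the last term is omitted if $N$ is odd.

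\begin{lem}\label{lem:hooks}
Let $L\geq2$, and suppose that $a_i=0$ for all $i<L$. Then:
\begin{enumerate}[\rm(i)]
\item $H(L,0)=a_L-1$.
\item $H(N,d)=a_N-a_d$ if $0<d<N<2L$.
\item $H(N,1)=a_N-C_N$ if $2L\leq N<3L$.
\item $H(N,d)=a_N+C_N-a_d$ if $2L\leq N<3L$ and $N-L\leq d<2L$.
\end{enumerate}
\end{lem}

\begin{proof}
It is well known that the substitution $p_i\mapsto X^i-Y^i$ sends
$s_{(d+1,1^r)}$ to $(X-Y)X^d(-Y)^r$, and sends $s_\mu$ to zero if
$\mu_2\geq2$. It sends the right side of \eqref{eq:gen} to
$P(1-X)/(1-Y)$, where $P=\prod_i(1+X^i-Y^i)^{a_i}$. Subtracting $1$
and dividing by $X-Y$, we obtain
\begin{equation}\label{eq:H}
\sum_{0\leq d<N}H(N,d)X^dY^{N-d-1}=\frac{P-1}{X-Y}-\frac{P}{1-Y}.
\end{equation}
We compute the coefficient of $X^dY^{N-d-1}$ in each fraction.

For $0<N<3L$, the part of $P$ of degree $N$ is the sum of
$a_N(X^N-Y^N)$ and of $C_N$ products $(X^i-Y^i)(X^j-Y^j)$ with
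$L\leq i\leq j\leq N-L$ and $i+j=N$. After division by $X-Y$, such a
product has coefficient $-1$ if $d<i$, and $1$ if $d\geq j$. Also,
$C_N=0$ if $N<2L$. So the first fraction contributes $a_L$, $a_N$,
$a_N-C_N$ and $a_N+C_N$ in the four cases.

The coefficient in $P/(1-Y)$ is the sum of the coefficients of
$X^dY^r$ in $P$ over $r\leq N-d-1$. Every non-zero exponent of $X$ or
$Y$ in $P$ is at least $L$. If $0<d<L$, the sum is therefore $0=a_d$.
In all the other cases of the lemma we have $N-d-1<L$, so the sum is
the coefficient of $X^d$ in $\prod_i(1+X^i)^{a_i}$. This is $1$ if
$d=0$, and $a_d$ if $0<d<2L$.
\end{proof}

\begin{pro}\label{pro:encode}
There is an algorithm that assigns to each polynomial $f$ with integer
coefficients a finite set $S$ of hook partitions, such that $S$ has a
zero if and only if $f=0$ has a solution in non-negative integers.
\end{pro}

\begin{proof}
We begin with the standard reduction to quadratic equations, due to
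Skolem. Rewrite $f=0$ as an equality of two non-zero polynomials with
non-negative coefficients. Build these from the unknowns and a
variable $v_0=1$ by additions and multiplications, with a new variable
for each step. This produces equations of the forms
$v_iv_0=v_jv_0+v_hv_0$, $v_iv_0=v_jv_h$ and $v_iv_0=v_jv_0$. So we may
replace $f=0$ by a system
\begin{equation}\label{eq:system}
v_0=1,\qquad Q_{2e-1}(v)=Q_{2e}(v)\quad(1\leq e\leq E),
\end{equation}
where each $Q_t$ is a sum of one or two products of two variables.

Put
\[
L:=10^{2E+1},\qquad N_t:=2L+2\cdot10^t,\qquad d_e:=2L-e,
\]
for $1\leq t\leq2E$ and $1\leq e\leq E$. Then $2L<N_t<3L$ and
$N_t-L<d_e<2L$. We attach the variable $v_0$ to the integer $L$. If
the $u$-th product in $Q_t$ is $v_iv_j$, where $u\in\{1,2\}$, we
attach $v_i$ to $L+10^t-u$ and $v_j$ to $L+10^t+u$. Let $I$ be the set
of integers that carry a variable, and let
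$J=I\cup\{d_1,\dots,d_E\}$. This union is disjoint and lies in
$[L,2L)$.

Let $S$ be the set of hooks corresponding to the following equations.
\begin{enumerate}[(a)]
\item $H(3,2)=H(4,2)=0$, and $H(N,1)=0$ for all $N\notin J$ with
$2\leq N<2L$.
\item $H(L,0)=0$, and $H(j,i)=0$ for all $i<j$ in $I$ that carry the
same variable.
\item $H(N_t,1)=H(N_t,d_e)=0$ for $1\leq e\leq E$ and
$t\in\{2e-1,2e\}$.
\end{enumerate}

We claim that (a) holds if and only if $a_N=0$ for all $N<2L$ outside
$J$. The `if' part follows from Lemma~\ref{lem:hooks}(ii). Conversely,
(a) includes the equations $q_2=q_{21}=q_3=q_{211}=q_{31}=0$. By
\eqref{eq:q2}, the first two leave only
\[(a_1,a_2,a_3)\in\{(0,0,0),(1,1,1),(2,1,0)\}.\]
We have $q_3=1$ at the second point and $q_{31}+q_{211}=2$ at the
third, so $a_1=0$. If $N\geq2$ and $a_1=\dots=a_{N-1}=0$, then
$H(N,1)=a_N$, by Lemma~\ref{lem:hooks}(ii) with $N$ in place of $L$.
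By induction, $a_N=0$ for all $N<L$. The same lemma now gives
$H(N,1)=a_N$ for $L\leq N<2L$, and the claim follows.

Assume (a). By Lemma~\ref{lem:hooks}(i) and (ii), condition (b) says
that there are non-negative integer values of the variables, with
$v_0=1$, such that $a_i$ is the value of the variable attached to $i$
for every $i\in I$.

Assume (b) as well, and suppose that $N_t$ is a sum of two elements of
$J$. Neither is a $d_e$, since $d_e>N_t-L$. So they are $L+B+\delta$
and $L+B'+\delta'$, where $B,B'\in\{0,10,\dots,10^{2E}\}$ and
$|\delta|,|\delta'|\leq2$. Reduction modulo $10$ gives
$\delta'=-\delta$, and then $B+B'=2\cdot10^t$ gives $B=B'=10^t$. Hence
they are the two integers assigned to one of the products in $Q_t$. It
follows that $C_{N_t}=Q_t(v)$. By Lemma~\ref{lem:hooks}(iii) and (iv),
condition (c) is now equivalent to
\[
a_{N_t}=Q_t(v)\quad(1\leq t\leq2E),\qquad
a_{d_e}=2Q_{2e-1}(v)=2Q_{2e}(v)\quad(1\leq e\leq E).
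\]

Thus a zero of $S$ yields a solution of \eqref{eq:system}. Conversely,
a solution $v$ prescribes non-negative integers $a_i$ for
$i\in J\cup\{N_1,\dots,N_{2E}\}$ as above. The partition with these
multiplicities and no other parts is a zero of $S$.
\end{proof}

For the assertion about $|\EC_k|$ we need a way of bounding the
multiplicities in a zero.

\begin{lem}\label{lem:bound}
Let $i,j\geq1$. If $q_{(N)}(\nu)=0$ for all $N$ with
$(j-1)i<N\leq ji$, then $a_i(\nu)<2j$.
\end{lem}

\begin{proof}
By \eqref{eq:row}, the sum of these $i$ values is the coefficient of
$X^{ji}$ in
\[(1-X^i)(1+X^i)^{a_i}\prod_{h\neq i}(1+X^h)^{a_h}.\]
If $a_i\geq2j$, then the coefficient
$\binom{a_i}{u}-\binom{a_i}{u-1}$ of $X^{ui}$ in
$(1-X^i)(1+X^i)^{a_i}$ is positive for $0\leq u\leq j$. The remaining
product has non-negative coefficients and constant term $1$. So the
sum is positive, a contradiction.
\end{proof}

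\begin{proof}[Proof of Theorem~\ref{main:D}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich, no
algorithm decides whether a polynomial with integer coefficients has a
zero in non-negative integers, see \cite{Mat}. So the first assertion
follows from Proposition~\ref{pro:encode}. We show that a computable
bound $g(k)$ for either $n_0(k)$ or $|\EC_k|$ would allow us to decide
whether a given finite set $S$ is obstructed.

Suppose that $n_0(k)\leq g(k)$ for all $k$. Choose $n\geq g(|S|)$ with
$n>2|\mu|$ for all $\mu\in S$. By Theorem~\ref{main:C}, $S$ is
obstructed if and only if the characters $\chi^{\mu[n]}$, $\mu\in S$,
have no common zero. This can be read from the character table of
$\SSS_n$.

Suppose now that $|\EC_k|\leq g(k)$ for all $k$. Let $h\geq1$ bound
the sizes of the members of $S$, and put $k=|S|+h^2$. For $j\geq1$,
let
\[U_j:=\{(N)\mid(j-1)i<N\leq ji\text{ for some }1\leq i\leq h\}.\]
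This set has at most $h^2$ members, with sizes between $j$ and $jh$.
So the sets $U_j$ with $j=(h+1)^u$ and $1\leq u\leq g(k)+1$ are
disjoint from each other and from $S$.

Assume that $S$ is not obstructed. If $S\cup U_j$ were obstructed for
each of these $j$, then each $S\cup U_j$ would contain a member of
$\EC_k$ that meets $U_j$. This would give $g(k)+1$ distinct members of
$\EC_k$. Hence some $S\cup U_j$ has a zero, and by
Lemma~\ref{lem:bound} this zero satisfies
\[a_i<2(h+1)^{g(k)+1}\qquad(1\leq i\leq h).\]
Deleting its parts larger than $h$ leaves a zero of $S$, by
Lemma~\ref{lem:add}. So it suffices to test a finite, computable list
of partitions, and the proof is complete.
\end{proof}

\end{document}
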